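# Birational Classification of Integrable Systems for Generalized Toric Polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanany–Witten transitions induce birational equivalences between the integrable systems of generalized toric polygons (GTPs). We prove the converse and find one further invariant. Let $m$ be the greatest common divisor of the numbers of 5-branes ending on the 7-branes. A GTP of genus $g\ge2$ carries integrable systems $X_\chi$, $\chi\in\mathbb Z/m$, with the same spectral curves. For generic Casimirs, two such systems are birationally equivalent exactly when their curves are related by Hanany–Witten transitions and their labels agree up to orientation. For Higgsed $T_N$ theories, every $\chi$ arises by freezing a single brane tiling. The system $X_\chi$ has log-canonical coordinates if $\chi\equiv\pm1$, and has none if $\gcd(m,\chi)>1$. So a GTP does not determine its reduced system, and some reduced systems are not birational to any dimer or cluster integrable system.

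## I. Introduction

A lattice polygon describes both a $5d$ $\mathcal N=1$ theory, through its dual $(p,q)$-web [1], and a dimer integrable system [2]. When several 5-branes end on one 7-brane, the polygon becomes a generalized toric polygon [3]. Hanany–Witten transitions change the GTP and act on its spectral curve by birational transformations.

Kho, Lee, Lee and Seong [4] recently obtained an integrable system for a GTP by freezing the $L^{2,5,1}$ dimer system. They showed that it is birationally equivalent to the $dP_1$ system, and expect this to extend to other GTPs. Earlier, Bershtein, Gavrylenko, Marshakov and Semenyakin [5] proposed Hamiltonian reductions of dimer systems labelled by GTPs. Their Conjecture 3.33 predicts, under conditions left open, a reduction with a cluster structure.

In this letter we ask three questions. Does every birational equivalence come from Hanany–Witten transitions? Does the GTP determine the result of freezing? Is the result always of cluster type? Theorems 1, 2 and 3 answer yes, no and no.

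We describe GTPs by the surfaces of Alexeev, Argüz and Bousseau [6], and their integrable systems by Beauville's construction [7]. The idea of recovering a surface from a null foliation is due to Hurtubise and was used for K3 surfaces by Sawon [8]. The dependence of relative Picard varieties on their degree was studied by Mestrano and Ramanan, and for K3 surfaces by Mattei and Meinsma [9].

We first define the systems and classify them. We then realize them by freezing and decide when they are log-canonical. The longer proofs are in the Supplementary Materials.

## II. Generalized Toric Polygons and Their Integrable Systems

Let $T=(\mathbb C^*)^2$ and $\Omega=d\log x\wedge d\log y$. A GTP $\widetilde\Delta$ is a lattice polygon $\Delta$ with a partition of the lattice length of each edge. The parts $h_1,\dots,h_n$ count the 5-branes ending on each 7-brane. Each part has a Casimir $z_i\in\mathbb C^*$ and the monomial $u_i$ of the primitive counterclockwise vector along its edge. A *spectral polynomial* is supported on $\Delta$, and its terms at lattice distance $j<h_i$ from that edge sum to a multiple of $(u_i+z_i)^{h_i-j}$.

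Take a smooth toric surface carrying the line bundle $L_\Delta$, and blow up the boundary points $u_i=-z_i$. Call the result $Y$, with exceptional curves $E_i$. The strict transform $D$ of the boundary is the polar divisor of $\Omega$, and we set $U=Y\setminus D$. Spectral polynomials are the sections of $L=L_\Delta-\sum h_iE_i$. If $\Delta$ has $I$ interior points, then
$$L^2=2g-2,\qquad g=I-\sum_i\tfrac12h_i(h_i-1).$$

The class $L$ is orthogonal to every component of $D$. For any class $\Gamma$ with this property, one has [10]
$$\mathcal O(\Gamma)|_D=\prod_i z_i^{\Gamma\cdot E_i}\in\mathrm{Pic}^0(D)=\mathbb C^*.\tag{1}$$

Put $m=\gcd(h_i)$. The unimodular lattice $\mathrm{Pic}\,Y$ is generated by the $E_i$ and the components of $D$, so $L=mL_0$. Since $L_0\cdot K_Y=0$, the number $L_0^2$ is even and $g\equiv1\pmod m$.

We make two assumptions throughout.

* The GTP has $g\ge2$ and is *consistent*, meaning that $L$ is nef for very general $z\in(\mathbb C^*)^n$. This holds if $|L|$ contains an irreducible curve for some $z$. It therefore holds for ordinary toric diagrams, and it passes to multiples of a GTP.
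* The Casimirs are *generic*, meaning very general subject to $\prod z_i^{h_i/m}=\zeta$, with $\zeta$ a primitive $m$-th root of unity. For $m=1$ this is the usual relation $\prod z_i^{h_i}=1$. For $m>1$ it selects a component of that relation.

**Lemma 1.** *The class $L$ is nef, and every curve disjoint from $D$ has class in $\mathbb ZL$. The system $|L|\cong\mathbb P^g$ is base point free. Its members not containing $D$ form an affine space $B\cong\mathbb C^g$, and they are integral curves in $U$. The general one $C$ is smooth of genus $g$, with $L|_C=K_C$.*

The coordinates on $B$ are the Hamiltonians. Let $\mathcal C\to B$ be the universal curve, and define
$$X_\chi=\mathrm{Pic}^{\,g-1+\chi}(\mathcal C/B).$$
Locally, a line bundle is represented by a divisor $\sum n_jp_j$ of smooth points, and
$$\omega=\sum_jn_j\,p_j^*\Omega\tag{2}$$
is the Mukai symplectic form [7]. The fibres over $B$ are Lagrangian. For $\xi$ tangent to $B$ and $\eta\in H^1(\mathcal O_C)$ tangent to a fibre, up to a fixed sign,
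$$\omega(\xi,\eta)=\langle\rho(\xi),\eta\rangle,\qquad\rho(\xi)=\iota_\xi\Omega|_C,\tag{3}$$
where $\rho$ is an isomorphism onto $H^0(K_C)$.

Twisting by a divisor on $Y$ preserves (2), because $\Omega$ vanishes on curves. Hence $X_\chi$ depends only on $\chi$ mod $m$. The map $\mathcal L\mapsto K_C\otimes\mathcal L^{-1}$ reverses the signs of both $\chi$ and $\omega$.

For an ordinary toric diagram $m=1$, and the spectral transform identifies the dimer phase space birationally with $X_1$ [11]. For the standard triangle, the Poisson structures are known to agree [12].

## III. Birational Equivalence and Hanany–Witten Transitions

A *birational equivalence* of integrable systems is a birational map that preserves $\omega$ and takes fibres to fibres. As in [4], a Hanany–Witten transition acts by
$$\varphi_A:(x,y)\mapsto(x,(x+z)y).\tag{4}$$
Indeed, let $P=\sum_{j=0}^wC_j(x)y^j$ with $(x+z)^{h-j}\mid C_j$. Substituting (4) and dividing by $(x+z)^h$ gives the coefficients $(x+z)^{j-h}C_j$. The 7-brane has moved to the opposite side, where $w-h$ 5-branes end on it. We allow any $z$ in (4), which includes 7-branes with no 5-branes attached.

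**Theorem 1.** *Two systems $X_\chi(\widetilde\Delta,z)$ and $X_{\chi'}(\widetilde\Delta',z')$ are birationally equivalent if and only if there is a composition $\varphi$ of maps (4), their inverses, rescalings and $GL(2,\mathbb Z)$ transformations such that:*

1. *$\varphi$ takes the first family of spectral curves to the second;*
2. *$m=m'$ and $\chi'\equiv\varepsilon\chi\pmod m$, where $\varphi^*\Omega=\varepsilon\Omega$.*

Let $k=\mathbb C(B)$, let $C_k$ be the generic curve, and let $J$ be its Jacobian.

**Lemma 2.** *(a) $\mathrm{End}_k(J)=\mathbb Z$. (b) $\mathrm{Pic}^w(C_k)$ has a $k$-point if and only if $m\mid w$.*

*Proof.* (a) Consider the triples $(C,p,q)\in|L|\times Y\times Y$ with $p,q\in C$. Over the open set where $|L|$ separates $p$ from $q$, they form a $\mathbb P^{g-2}$-bundle. Its Picard group is generated by $\mathrm{Pic}(Y)^2$ and the hyperplane class.

Since $|L|$ restricts to the canonical system, the generic fibre of this bundle over $|L|$ is $C_k\times C_k$ minus the diagonal and the graph of the hyperelliptic involution, if there is one. So $\mathrm{Pic}(C_k\times C_k)$ is generated by these curves and by pullbacks from the factors. They act on $J$ as $1$, $-1$ and $0$. Every endomorphism has a nonzero multiple induced by a divisor, which proves (a).

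(b) The $E_i$ give points in all degrees divisible by $m$. Conversely, a $k$-point comes from a line bundle unless it is obstructed by a class in $\mathrm{Br}(k)$, and this class dies in $k(C_k)$. All fibres over $B$ are integral. So the residue of the class along any divisor of $B$ dies in an extension in which the residue field is algebraically closed, and is therefore zero. Thus the class lies in $\mathrm{Br}(\mathbb C^g)=0$.

The universal curve over $|L|$ is a projective bundle over $Y$. Hence every line bundle on $C_k$ comes from $Y$, and its degree is divisible by $m$. ∎

*Proof of Theorem 1.* Given $\varphi$, push divisors forward, dualize if $\varepsilon=-1$, and twist by the $E_i$. By (2), this is an equivalence.

Conversely, an equivalence identifies the fields $k$ and the generic fibres. These are torsors under $J$ and $J'$, so the birational map between them is an isomorphism $\Psi$. It induces an isomorphism $J\to J'$, which respects the principal polarizations by Lemma 2(a). By the Torelli theorem over $k$ [13], the latter equals $\varepsilon f_*$ for a $k$-isomorphism $f:C_k\to C'_k$ and a sign $\varepsilon$.

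Lemma 2(b) now gives $m=m'$. Let $d,d'$ be the degrees of the two torsors. The class $f^*\Psi(\mathcal L)\otimes\mathcal L^{-\varepsilon}$ is independent of $\mathcal L$, so it is a $k$-point of $\mathrm{Pic}^{d'-\varepsilon d}$. Hence $\chi'\equiv\varepsilon\chi\pmod m$.

By (3), we have $\rho=\varepsilon f^*\rho'$. So the closed form
$$\gamma=\varepsilon f^*\Omega'-\Omega$$
on $\mathcal C$ is annihilated by the vectors $\partial$ tangent to the curves. It is therefore pulled back from $B$. We claim that $\gamma=0$.

* Let $g\ge3$. Both $\Omega$ and $\Omega+\gamma$ come from surfaces, so their squares vanish. Contracting with $\partial$ gives $\iota_\partial\Omega\wedge\gamma=0$. As the point moves along $C$, the covectors $\iota_\partial\Omega$ span $T^*B$, because $\rho$ is injective. Since $\dim B\ge3$, we get $\gamma=0$.
* Let $g=2$. Then $|L|$ maps $Y$ to $\mathbb P^2$ with degree two. The covering involution restricts to the hyperelliptic involution of each curve, so it changes the sign of $\rho$. A 2-form on $Y$ is determined by its $\rho$, so the involution also changes the sign of $\Omega$. The same holds for $\Omega'$. Thus $\gamma$ is odd under an involution that fixes $B$, and $\gamma=0$.

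The kernel of $\Omega$ on $\mathcal C$ is tangent to the fibres of $\mathcal C\to Y$, which are linear spaces. So $\mathbb C(Y)$ is the field of rational functions constant along this kernel, and likewise for $Y'$. Since $\gamma=0$, the map $f$ descends to a birational map $\varphi:Y\dashrightarrow Y'$. It takes spectral curves to spectral curves and satisfies $\varphi^*\Omega'=\varepsilon\Omega$.

Blanc proved that the birational maps of $T$ preserving $\Omega$ are generated by $SL(2,\mathbb Z)$, rescalings and $(x,y)\mapsto(y,(1+y)/x)$ [14]. The last map is (4) composed with monomial maps. ∎

In particular, one family of spectral curves supports at least $\lfloor m/2\rfloor+1$ inequivalent systems. If $m>1$, none of them is equivalent to the system of an ordinary toric diagram.

## IV. The GTP Reduction of the $T_N$ Brane Tiling

Let $\Delta$ be the standard triangle of side $N$, so that $\widetilde\Delta$ describes a Higgsing of $T_N$ [3]. Then $Y$ is a blow-up $\pi:Y\to\mathbb P^2$ at points of the lines $\Lambda_j=\{x_j=0\}$. The brane tiling is the $N\times N$ honeycomb. Let $\mathcal W$ be its space of edge weights modulo gauge, with the bracket of [2]. Fixing the $3N$ zig-zag weights gives a symplectic leaf $\mathcal W_z$.

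**Lemma 3.** *The edge weights determine isomorphisms $K_1,K_2,K_3:V\to W$ of $N$-dimensional spaces, and full flags $V_j^\bullet$, $W_j^\bullet$ with $K_iV_j^\bullet=W_j^\bullet$ for $i\ne j$. The pencil $\sum x_jK_j$ has the same cokernel on $T$ as the Kasteleyn matrix. For $\{i,j,l\}=\{1,2,3\}$, the eigenvalues of $K_iK_l^{-1}$ along $W_j^\bullet$ give the weights of consecutive zig-zag paths. Any such data with both triples of flags in general position come from unique weights, up to gauge.*

Let $F$ be the cokernel of the pencil $V\otimes\mathcal O(-2)\to W\otimes\mathcal O(-1)$. It has Euler characteristic zero. The restriction $F|_{\Lambda_j}$ is a vector space with an operator, which we call its *monodromy*, and an invariant flag.

The flag on $\Lambda_3$ gives a chain
$$F=F_0\supset F_1\supset\dots\supset F_N=F(-1),$$
which we continue periodically. Each $F_s$ has Euler characteristic $-s$. It has a flag on each line, with the zig-zag paths of the third side cyclically shifted by $s$. The sheaf $F_s$ with its flags determines the whole chain.

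We freeze in two steps. First we group the zig-zag paths into consecutive blocks of sizes $h_i$, starting from path $s+1$ on the third side and from the first path on the other two. All paths in a block receive the weight of their 7-brane. Then we require the three monodromies of $F_s$ to be diagonalizable. For $h_i=2$, these steps are the analogues of the constraints $w_3=w_4$ and $\eta_1+\eta_3+\eta_5=0$ in [4].

**Theorem 2.** *For each $0\le s<N$, the frozen locus in $\mathcal W_z$ has a coisotropic component of codimension $r=\sum\frac12h_i(h_i-1)$. Its Hamiltonian reduction, with the Hamiltonians inherited from the tiling, is birationally equivalent to $X_{-s}$.*

*Proof.* Let $\mathcal M$ be the moduli space of stable sheaves on $\mathbb P^2$ of degree $N$ and Euler characteristic $-s$. It has the Poisson structure defined by $x_1x_2x_3$. We use two known results.

* For the honeycomb, the spectral transform is a birational Poisson isomorphism [12, Theorem 1.1].
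* The symplectic leaves of $\mathcal M$ are the fibres of restriction to $\bigcup\Lambda_j$. The minimal lift to a blow-up identifies Poisson strata of $\mathcal M$ with open sets of moduli of simple sheaves on the blow-up, compatibly with the brackets [15].

For generic weights, $F_s$ differs from the spectral sheaf of [12] by a twist at boundary points, which does not change (2). So the map $\Pi:\mathcal W\dashrightarrow\mathcal M$ given by $F_s$ is Poisson wherever it is defined.

A line bundle $\mathcal L$ on a smooth $C\in B$ is the minimal lift of $\pi_*\mathcal L$. So $\pi_*$ identifies an open set of $X_{-s}$ symplectically with an open set $S$ of a leaf of $\mathcal M$. For general $C$, the total transform of $\Lambda_j$ meets $C$ in $N$ distinct points, of which $h_i$ lie on $E_i$. Hence this leaf has diagonalizable monodromies with multiplicities $h_i$.

Let $Z\subset\Pi^{-1}(S)\cap\mathcal W_z$ be the open set where the flags are in general position. By Lemma 3, it is open in a bundle over $S$ with fibre $\prod\mathrm{Flag}(\mathbb C^{h_i})$.

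*The set $Z$ is nonempty.* Take $\mathcal L$ general, and define the flags by ordering the $N$ points on each side. Then $F=\pi_*\mathcal L'$, with $\mathcal L'$ general of degree $g-1$. This sheaf has no cohomology, so it is the cokernel of a pencil with $W=H^0(\mathcal L'(1))$ [16].

The flags $W_j^\bullet$ consist of the sections vanishing at the first few points of each side. Imposing $N$ points in total leaves a general line bundle of degree $g-1$, which has no sections. This is general position. Transposing the pencil replaces $\mathcal L'$ by $K_C\otimes\mathcal L'^{-1}$ and reverses the orders. So the flags $V_j^\bullet$ are in general position too.

*The set $Z$ is coisotropic.* Near a point $G\in S$, let $\tau_i$ be the $h_i\times h_i$ block of the monodromy belonging to the $i$-th 7-brane. The differential of $(\tau_i)$ is the map $\mathrm{Ext}^1(G,G)\to\mathrm{Ext}^1(G,G|_{\cup\Lambda_j})$. Its cokernel injects into $\mathrm{Ext}^2(G,G(-3))=\mathbb C$. So the $\tau_i$ vary freely, apart from the one relation among their determinants.

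Locally, therefore, $\mathcal W_z$ is an open set of
$$S\times\prod_iT^*\mathrm{Flag}(\mathbb C^{h_i}).$$
The nilpotent part of $\tau_i$ is the cotangent coordinate, and $Z$ is the zero section. Thus $Z$ has codimension $r$, and its conormal space is spanned by pullbacks of functions on $\mathcal M$ that vanish on $S$.

The Hamiltonian vector fields of these functions project to zero, because $\Pi$ is Poisson and $S$ is open in a leaf. So they are tangent to the flag varieties. They span an $r$-dimensional space, which is the whole tangent space to those varieties. Hence $Z$ is coisotropic, its null leaves are the fibres of $\Pi$, and its reduction is open in $S$. The Kasteleyn determinant is the equation of $C$, so the Hamiltonians agree. ∎

## V. Log-Canonical Coordinates

Call $X_\chi$ *log-canonical* if its function field is $\mathbb C(t_1,\dots,t_{2g})$ and
$$\omega=\sum_{a<b}c_{ab}\,d\log t_a\wedge d\log t_b\tag{5}$$
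with constant $c_{ab}\in\mathbb C$. The generic symplectic leaves of every dimer or cluster integrable system have this form. The property does not refer to the Hamiltonians.

**Theorem 3.** *(a) If $\chi\equiv\pm1\pmod m$, then $X_\chi$ is log-canonical. (b) If $\gcd(m,\chi)>1$, then $X_\chi$ is not log-canonical. In particular, all systems of a GTP are log-canonical if and only if $m=1$.*

*Proof of (a).* By duality, it suffices to treat $X_1$. A general line bundle of degree $g$ has a unique effective divisor, and $g$ general points lie on a unique spectral curve. So $X_1$ is birational to $\mathrm{Sym}^gT$, with $\omega=\sum d\log x_j\wedge d\log y_j$.

That this space is log-canonical is essentially known from zastava spaces [17]. For a direct proof, put $Q(t)=\prod(t-x_j)$, and let $R(t)$ have degree $g-1$ with $R(x_j)=y_j$. Let $x'_l$ be the roots of $R$. The identity
$$(d\log p-d\log q)\wedge d\log(p-q)=d\log p\wedge d\log q$$
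gives
$$\omega=d\log Q(0)\wedge d\log R(0)+\sum_ld\log x'_l\wedge d\log Q(x'_l).$$
The data on the right determine $Q$ and $R$ rationally. So $\mathrm{Sym}^gT$ is birationally symplectomorphic to $T\times\mathrm{Sym}^{g-1}T$, and induction completes the proof. ∎

Part (b) is proved in Supplement C. A valuation at infinity forces the $c_{ab}$ to be integers, while an explicit 2-cycle has a fractional period.

**Example.** Double the $T_4$ triangle, so that $N=8$ and each side has the partition $(2,2,2,2)$. Then $m=2$, $\zeta=-1$, $I=21$, $r=12$ and $g=9$. The tiling has 64 hexagons, and we freeze its zig-zag paths in adjacent pairs.

For $s=0$, the reduction is $X_0$, which has no log-canonical coordinates. Shifting the pairing on one side by one step gives $s=1$. The reduction is then $X_{-1}$, which is log-canonical. The two reductions have the same tiling, the same GTP and the same spectral curves, yet they are not birationally symplectomorphic.

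## VI. Summary and outlook

For consistent GTPs with $g\ge2$ and generic Casimirs, we have classified the systems $X_\chi$ up to birational equivalence. The invariants are the Hanany–Witten class of the spectral curves and the label $\chi$ mod $m$. For Higgsed $T_N$ theories, the label records how the zig-zag paths are grouped. A cluster structure as in Conjecture 3.33 of [5] therefore depends on the choice of reduction, since it cannot exist when $\gcd(m,\chi)>1$.

Several cases remain open. Theorem 3 decides every $\chi$ for $m=1,2,3,4,6$, but not the remaining coprime labels, beginning with $m=5$ and $\chi=2$. We have not treated $g=1$ or non-primitive $\zeta$. Theorems 1 and 3 hold for all shapes of polygon, but we have identified $X_\chi$ with a frozen dimer system only for the standard triangle.

## Supplementary Materials

### A. Proof of Lemma 1

Let $\Gamma$ be a curve disjoint from $D$. By (1) and genericity, $\Gamma\cdot E_i=jh_i/m$ for an integer $j$ with $\zeta^j=1$. So $m\mid j$ and $\Gamma\in\mathbb ZL$.

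By Riemann–Roch, $L$ is effective. An irreducible curve with $L\cdot\Gamma<0$ would have $\Gamma^2<0$ and would not lie in $D$. By adjunction, it would be a $(-1)$-curve or a $(-2)$-curve disjoint from $D$. The first persists for all nearby $z$, contradicting consistency. The second was just excluded. So $L$ is nef.

Since $K_Y=-D$, Kawamata–Viehweg vanishing gives $h^1(L-D)=0$ and $h^0(L-D)=g$. As $L|_D$ is trivial, we get $h^0(L)=g+1$, and the members not containing $D$ are disjoint from it. Their components have classes in $\mathbb ZL$, so these members are integral.

For such a curve $C$, adjunction gives $L|_C=K_C$, and $H^0(L)\to H^0(K_C)$ is onto because $H^1(\mathcal O_Y)=0$. The dualizing sheaf of an integral Gorenstein curve of positive genus is globally generated. So $|L|$ has no base points, and Bertini's theorem gives smoothness. ∎

### B. Proof of Lemma 3

Cut the fundamental domain into two triangles. Let $\alpha,\beta\in\mathbb Z_{\ge0}^3$ have coordinate sums $N-1$ and $N-2$. The first triangle has white vertices $w_\alpha$ and black vertices $b_\beta$, with $b_\beta$ adjacent to the three $w_{\beta+e_j}$. The second has black vertices $b'_\alpha$ and white vertices $w'_\beta$, joined in the same way.

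For $\alpha_j=0$, an edge crossing side $j$ joins $b'_\alpha$ to $w_{\alpha^*}$, where $\alpha^*$ exchanges the other two entries. It carries the spectral parameter $x_j$.

Let $W$ be the span of the $w_\alpha$ modulo the weighted three-term relations at the $b_\beta$. Let $V$ be the space of functions on the $b'_\alpha$ satisfying the weighted relations at the $w'_\beta$. Solving row by row shows that the vertices on any one side give a basis of $W$ and coordinates on $V$. The edges crossing side $j$ then define an isomorphism $K_j$. Block elimination reduces the Kasteleyn matrix to $\sum x_jK_j$.

Define the $p$-dimensional subspaces
$$W_j^p=\mathrm{span}\{w_\alpha:\alpha_j\ge N-p\},\qquad V_j^p=\{\psi:\psi(b'_\alpha)=0\text{ for }\alpha_j\ge p\}.$$
For $i\neq j$, both are coordinate subspaces in the basis of side $i$. Across that side $\alpha_j^*=N-1-\alpha_j$, so $K_iV_j^p=W_j^p$. The $p$-th graded pieces involve one row of each triangle. These two rows form one zig-zag path, whose weight is the eigenvalue up to sign.

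Conversely, suppose the flags are in general position. This means that subspaces from the three $W$-flags with codimensions summing to $N$ meet in zero, and likewise for the dual flags in $V^*$. Following Fock and Goncharov [18], take $w_\alpha$ on the line $\bigcap_jW_j^{N-\alpha_j}$, and take $b'_\alpha$ to be a covector annihilating $\sum_jV_j^{\alpha_j}$.

The three vectors $w_{\beta+e_j}$ span distinct lines in a plane. So they obey one relation with nonzero coefficients, and the same holds for the covectors. Each $K_j$ respects the other two flags, so it is diagonal in the bases of side $j$. This recovers all edge weights up to gauge. ∎

### C. Proof of Theorem 3(b)

Let $e=\gcd(m,\chi)>1$, with $0\le\chi<m$, and suppose that (5) holds on $X=X_\chi$.

**Step 1: a minimal model.** Successively contract all $(-1)$-curves orthogonal to $L$. They miss the curves of $B$, so $X$ is unchanged. The boundary remains an anticanonical cycle, Lemma 1 still holds, and $L_0|_D$ still has order $m$. We keep the notation $Y,D,U$.

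A curve orthogonal to $L$ has negative square. By adjunction and Lemma 1, it now lies in $D$.

The class $A=L-D$ is effective. A curve with $A\cdot\Gamma<0$ would have $\Gamma^2<0$ and $K_Y\cdot\Gamma<-L\cdot\Gamma$, making it a $(-1)$-curve orthogonal to $L$. So $A$ is nef. The Hodge index theorem gives $A\cdot D=-D^2>0$.

If $A^2>0$, vanishing gives $h^0(A-D)=g-A\cdot D$. If $A^2=0$, then $(A-D)\cdot A<0$, so $h^0(A-D)=0$. In both cases $h^0(A-D)<h^0(A)$. Hence some component $D_1$ of $D$ has multiplicity one in the general member of the hyperplane $B_\infty=|L|\setminus B$.

**Step 2: the $c_{ab}$ are integers.** By Step 1 and Hensel's lemma, $C_k$ has a point $o$ over a finite extension $k'$ inside the Henselization of $k$ along $B_\infty$.

Recall that $X_1$ is birational to $\mathrm{Sym}^gY$. Let $v_1$ be the valuation along the divisor where one point lies on $D_1$. The form $\omega^g$ has a pole along $v_1$. The member of $|L|$ through such a configuration contains $D$, and the other $g-1$ points select a general member of $B_\infty$. So the Henselization of $\mathbb C(X_1)$ at $v_1$ contains $k'$.

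Over $k'$, translation by $(\chi-1)o$ identifies $X_1$ with $X$. It changes $\omega$ by a form from the base. The fibres are Lagrangian, so it preserves $\omega^g$. Transporting $v_1$ gives a divisorial valuation $v$ of $\mathbb C(X)$ lying over $B_\infty$. Its Henselization contains $k'$, and $\omega^g$ has a pole along it.

By (5), $\omega^g$ is a nonzero multiple of $\bigwedge d\log t_a$. After a monomial change of coordinates, $t_2,\dots,t_{2g}$ are units at $v$ and $v(t_1)\ge0$. The pole forces $v(t_1)>0$ and forces the residues of $t_2,\dots,t_{2g}$ to be algebraically independent. So $v$ is the order of vanishing in $t_1$, and its Henselization embeds in
$$\mathbb F=\mathbb C((t_{2g}))\cdots((t_1)).$$

The curve thus has an $\mathbb F$-point. So the tautological line bundle class is represented by a divisor over $\mathbb F$ supported in $T$. By (2), $\omega$ is an integer combination of traces of $d\log x\wedge d\log y$ from finite extensions of $\mathbb F$.

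Each such extension is generated by monomials $t^\lambda$, with $\lambda$ in a lattice $\Xi\supset\mathbb Z^{2g}$ of finite index. Its nonzero elements are monomials times exponentials of series of positive valuation. So $d\log x\wedge d\log y$ is a constant form in $\wedge^2\Xi$ plus an exact form, and exact forms have no constant term in the basis $d\log t_a\wedge d\log t_b$. The trace multiplies the constant term by the index. By elementary divisors,
$$[\Xi:\mathbb Z^{2g}]\cdot\wedge^2\Xi\subset\wedge^2\mathbb Z^{2g}.$$
Therefore $c_{ab}\in\mathbb Z$.

**Step 3: a constraint on periods.** Let $\sigma\in H_2(X,\mathbb Z)$ have zero intersection with every divisor. Let $X^\circ$ be an open set on which the $t_a$ are units. Removing subvarieties of codimension at least two does not change $H_2$, so we may assume that $X\setminus X^\circ$ is a smooth divisor. The map $H_2(X)\to H_2(X,X^\circ)$ records the intersections with its components. So $\sigma$ comes from $X^\circ$, and Step 2 gives
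$$\int_\sigma\omega\in(2\pi i)^2\mathbb Z.\tag{6}$$

**Step 4: the general curve is not hyperelliptic.** Otherwise $|L|$ maps $Y$ with degree two onto a surface of degree $g-1$ in $\mathbb P^g$. By del Pezzo's theorem, this is the Veronese surface or a scroll.

In the Veronese case $L^2=8$, so $m=2$ and $L_0$ is pulled back from $\mathbb P^2$. Then $L_0|_D$ is trivial, a contradiction.

In the scroll case, the rulings give a pencil $\Gamma$ without fixed part and with $L\cdot\Gamma=2$. So $m=2$ and $L_0\cdot\Gamma=1$, and the Hodge index theorem gives $\Gamma^2=0$. The class $L_0-D$ is effective by Riemann–Roch, so $D\cdot\Gamma\le1$. By parity, $D\cdot\Gamma=0$. Lemma 1 then gives $\Gamma\in\mathbb ZL$, which is impossible.

It follows that $|A|$, which restricts to $|K_C|$, embeds the general $C$. Its image is a surface, since the rational surface $Y$ cannot dominate $C$. Its fixed curves are orthogonal to $L$, so they lie in $D$.

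**Step 5: a fractional period.** Let $\widetilde U$ be the blow-up of $U\times U$ along the diagonal. Let $\delta$ be the exceptional divisor and $\ell$ one of its fibres, so that $\ell\cdot\delta=-1$. A point of $\widetilde U$ is an ordered pair $(p,q)$ together with a subscheme of length two. By Step 4, this subscheme imposes two independent conditions on $|A|$, outside a set of codimension at least two. There the curves of $B$ containing it form a $\mathbb C^{g-2}$-bundle.

Remove from this bundle the locus where the curve is singular at $p$ or $q$. That locus has dimension at most $g$ in a space of dimension $g+2$. The remaining variety $\mathcal I$ has the same $H_2$ as $\widetilde U$, and
$$\mathrm{Pic}\,\mathcal I=\mathrm{Pic}(U)^2\oplus\mathbb Z\delta.$$
It contains $C\times C$ for general $C$. Put $b=g-2+\chi>0$ and define
$$\Phi:\mathcal I\to X,\qquad(C,p,q)\mapsto\mathcal O_C(p+bq).$$
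By (2), $\Phi^*\omega=p^*\Omega+b\,q^*\Omega$.

For a divisor $M$ on $X$, write $\Phi^*M=M_1+M_2+\beta\delta$. Let $f_1,f_2$ be the pullbacks of a point from the two factors of $C\times C$. On this surface $\delta$ restricts to the diagonal, and $\Phi^*M$ has class
$$(M_1\cdot L)f_1+(M_2\cdot L)f_2+\beta\delta.$$
This class is pulled back from $H^2(\mathrm{Pic}^{b+1}C)=\wedge^2H^1(C)$, and such a pullback is determined by its mixed Künneth component. The theta class pulls back to
$$gf_1+gb^2f_2+b(f_1+f_2-\delta).$$
So $\Phi^*M$ is $-\beta/b$ times this class. Comparing the coefficients of $f_2$ gives
$$M_2\cdot L=-(gb+1)\beta.\tag{7}$$

The class $L_0$ is orthogonal to the components of $D$, so it is represented by a 2-cycle $C_0$ in $U$. The period formula for anticanonical pairs [10] states that $\exp\big(\frac1{2\pi i}\int_{C_0}\Omega\big)$ is $L_0|_D$ or its inverse. Hence
$$\int_{C_0}\Omega=(2\pi i)^2\,\kappa/m,\qquad\gcd(\kappa,m)=1.$$

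Since $g\equiv1$ and $b\equiv-1\pmod e$, the class
$$\sigma_0=\frac me\,[\mathrm{pt}\times C_0]-\frac{gb+1}{e}\,\ell$$
is integral, where the point is chosen off $C_0$. By (7), every divisor $M$ satisfies
$$\Phi^*M\cdot\sigma_0=\frac{M_2\cdot L+(gb+1)\beta}{e}=0.$$
So (6) applies to $\sigma=\Phi_*\sigma_0$. On the other hand,
$$\int_\sigma\omega=(2\pi i)^2\,\frac{b\kappa}{e},$$
and $b\kappa$ is coprime to $e>1$. This contradicts (6). ∎
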